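# Absence of reentrance in the full replica symmetry breaking solution of the Hopfield model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replica symmetric retrieval boundary of the Hopfield model bends back at low temperature. Steffan and Kühn conjectured that this reentrance disappears in Parisi's infinite scheme, and that the boundary becomes vertical or nearly so, as the Parisi–Toulouse hypothesis suggests. So far the evidence has been numerical. We decide the question analytically for the standard model, within the usual continuous Parisi solution. Below the de Almeida–Thouless crossing, the storage capacity is a *strictly decreasing* function of temperature. There is therefore no reentrance, and the Parisi–Toulouse hypothesis is not exact. The derivation casts the linearized Parisi equations as an integral equation with positive kernel and positive source. It involves no truncation of the hierarchy and no expansion in temperature.

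## 1 Introduction

The phase diagram of the Hopfield model [1] was obtained in the replica symmetric (RS) approximation by Amit, Gutfreund and Sompolinsky [2]. Naef and Canning [3] noticed that its retrieval boundary $\alpha_c(T)$ is reentrant at very low temperature. The reentrant part lies below the de Almeida–Thouless (AT) line, which meets the boundary at $T_{\rm AT}\simeq0.025$. It thus belongs to the region of replica symmetry breaking (RSB).

Steffan and Kühn [4] found that one and two steps of RSB raise the zero-temperature capacity from $0.137906$ to $0.138186$ and $0.138188$. They conjectured that the infinite scheme removes the reentrance. Their argument was the Parisi–Toulouse (PaT) hypothesis [5], according to which the magnetization does not depend on temperature in the RSB phase.

A Parisi formula for the model has since been proved [6]. Alessandrelli and Fachechi [7] solved it numerically with up to five steps of RSB. By extrapolation they obtained $\alpha_c(0)=0.1381981(14)$ and no reentrance within numerical uncertainty. The whole variation of $\alpha_c$ below $T_{\rm AT}$ is of order $10^{-5}$, and a calculation with finitely many steps cannot fix the sign of the slope at every temperature.

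Here we determine that sign: $\alpha_c(T)$ is strictly decreasing for $0<T<T_{\rm AT}$. We work in the standard framework of the infinite scheme, where the order parameter function is continuous and depends differentiably on the control parameters. This framework is assumed. Within it, all inequalities are proved.

Section 2 fixes the model. Section 3 states the full RSB equations and linearizes them, and Sec. 4 derives the results. Section 5 treats the Sherrington–Kirkpatrick (SK) model, and Sec. 6 discusses the scope of the argument. The technical estimates are in three appendices.

## 2 The Hopfield Model

There are $N$ neurons $s_i=\pm1$ and $\alpha N$ unbiased random patterns, with energy

$$H=-\frac1{2N}\sum_{i\ne j}\sum_\mu\xi_i^\mu\xi_j^\mu s_is_j. \tag{1}$$

A condensed pattern with overlap $m$ acts, after a gauge transformation, as a uniform field $h=m$. We first treat $h$ as independent and compute the overlap $m(h,\alpha,T)$ that it induces. Retrieval states satisfy $m=h$ and $\partial_hm<1$. They disappear at $\alpha_c(T)$, where $\partial_hm=1$.

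## 3 The Replica Free Energy

### 3.1 The full RSB equations

In the equations of [4], each level of the hierarchy adds a Gaussian contribution to the local field $y$. We label the levels by the accumulated variance $\tau$. Dots denote $\partial_\tau$ and primes $\partial_y$.

Let $\gamma(\tau)=\beta x(\tau)\le\beta$ be the rescaled Parisi parameter. It is non-decreasing, vanishes for $\tau<r$, and is used up to the last level $\tau_1$. Put

$$b(\tau)=b_1+\int_\tau^{\tau_1}\gamma,\qquad \chi=1-\frac\alpha b,\qquad q(\tau)=\int_0^\tau\frac{\alpha}{b^2}.$$

Here $1-\chi$ is the continuum version of the $Q_{q_i}$ of [4]. The free energy is $m^2/2-\mathcal P$ at $h=m$, where

$$\mathcal P=\Phi(0,h)+\frac{b_1-\alpha}2-\frac12\int_0^{\tau_1}\chi\,d\tau-\frac T2\Big[b_1-\alpha-\alpha\ln\frac{b_1}\alpha\Big]. \tag{2}$$

With $M=\Phi'$, the function $\Phi$ and the field distribution $p$ obey [8,9]

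$$\dot\Phi=-\tfrac12(\Phi''+\gamma M^2),\quad \Phi(\tau_1,y)=T\ln2\cosh\beta y,\qquad \dot p=\tfrac12p''-\gamma(Mp)'. \tag{3}$$

At $\tau=r$ the field is Gaussian with mean $h$ and variance $r$. We symmetrize $p$, work on $y>0$, and write $\langle F\rangle=2\int_0^\infty Fp\,dy$. With

$$\kappa=h/r,\qquad \rho=h^2/r,\qquad \psi=\tanh\kappa y,$$

we have $p(r,y)=p(r,0)e^{-y^2/2r}\cosh\kappa y$ and $m=\partial_h\mathcal P=\langle M\psi\rangle_r$. Stationarity of (2) gives

$$\langle M^2\rangle_\tau=q(\tau)\quad(r\le\tau\le\tau_1),\qquad \chi(\tau_1)=\beta(1-q(\tau_1)). \tag{4}$$

By a *continuous solution* we mean one for which (4) holds on a whole interval $[r,\tau_1]$. The function $\gamma$ is smooth inside this interval and may jump at its ends. We assume that the solution below the AT line is of this kind and is differentiable in $h,\alpha,T$.

Set

$$u=M',\qquad G=1-M^2,\qquad V=-u'/M,\qquad W=-\frac{(up)'}{Mp},\qquad J=\alpha/b^3.$$

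Differentiating (4), and integrating $d\langle u\rangle/d\tau=-\gamma\langle u^2\rangle$ down from $\tau_1$, yields

$$\langle u^2\rangle=\dot q,\qquad \langle u'^2\rangle=2\gamma(\langle u^3\rangle+J),\qquad \langle u\rangle=\chi. \tag{5}$$

With $\sigma(z)=\ln2\cosh z-z\tanh z$, the entropy is

$$S=\partial_T\mathcal P=\langle\sigma(\beta y)\rangle_{\tau_1}-\tfrac12\big[b_1-\alpha-\alpha\ln(b_1/\alpha)\big]. \tag{6}$$

Since $\partial_Tm=\partial_hS$, it suffices to find the response of $S$ to $h$.

### 3.2 Linear response

Continue the solution beyond $\tau_1$ with $\gamma=\beta$. By (4), $q$ reaches $1$ at the same scale at which $b$ reaches $\alpha$. We shift the scale of the perturbed solution so that this end point stays fixed. Then $\nu=-\delta\gamma$ is a signed measure on $[r,\tau_1]$, whose atoms describe the motion of the two ends. Writing $\bar\nu(\tau)=\nu([\tau,\tau_1])$,

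$$\delta b=-\bar\nu,\qquad \delta q(t)=-2\int_t^{\tau_1}J\bar\nu\,d\tau. \tag{7}$$

Just below $r$, the mean and variance of the field change by $\delta h$ and $\delta r$. Thus $\delta p=-(\eta_0p)'$ with

$$\eta_0=\delta h\,\psi-\delta r\,\eta_r,\qquad \eta_r=\frac{p'}{2p}=\frac{h\psi-y}{2r}. \tag{8}$$

On the initial stretch $q=r\alpha/b^2$. With $\bar\nu_0=\bar\nu(r)$, this gives the feedback condition

$$-\delta r=\Gamma,\qquad \Gamma=\frac{2r}{q(r)}\int_r^{\tau_1}J\bar\nu\,d\tau+\frac{2r\bar\nu_0}{b(r)}. \tag{9}$$

We first solve for given $\eta_0$ and impose (9) afterwards.

**Test functions.** Call $F$ a *backward solution* if $\dot F+\frac12F''+\gamma MF'=0$. Let $\hat P=\hat\eta p$ solve

$$\partial_\tau\hat P=\tfrac12\hat P''-\gamma M\hat P',\qquad \hat\eta(r,y)=\psi. \tag{10}$$

For backward solutions, $\langle F\rangle$ and $\langle F'\hat\eta\rangle$ do not depend on $\tau$, and

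$$\tfrac d{d\tau}\langle F_1F_2\rangle=\langle F_1'F_2'\rangle,\qquad \tfrac d{d\tau}\langle F'M\rangle=\langle uF''\rangle-\gamma\langle uMF'\rangle.$$

Define $\lambda=\langle uMV\hat\eta\rangle/\langle uM\hat\eta\rangle$. Let $G_t$ and $\theta_t$ be the backward solutions that equal $G$ and $u^2-\lambda G$ at scale $t$. Then

$$\langle\theta_t'\hat\eta\rangle=0,\qquad \partial_tG_t=-\theta_t-\lambda(t)G_t.$$

Let $\theta_\sigma$ be the backward solution that equals $-T\sigma(\beta y)+\lambda_\sigma G/2$ at $\tau_1$. There $\theta_\sigma'=u(y-\lambda_\sigma M)$, and we fix $\lambda_\sigma$ by $\langle\theta_\sigma'\hat\eta\rangle=0$.

**A change of unknown.** Write $\nu=\lambda n-\dot n$, with $n=0$ above $\tau_1$ and $n=n_0$ just below $r$. Then $\bar\nu(\tau)=n(\tau)+\int_\tau^{\tau_1}\lambda n$. Up to a term independent of $y$, the linearization of (3) gives

$$\delta\Phi=\tfrac12\int_\tau^{\tau_1}G_s\,\nu(ds)=\tfrac12nG-\tfrac12\int_\tau^{\tau_1}n(s)\theta_s\,ds. \tag{11}$$

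For a backward solution, $\int F\,\delta p$ grows at the rate $\langle F'(\gamma\,\delta\Phi'+\delta\gamma\,M)\rangle$. Insert (11), integrate $\dot n$ by parts, and use $\langle uF''\rangle=\langle WMF'\rangle$. At scale $t$ this gives

$$\begin{aligned}\int_{-\infty}^\infty F\,\delta p\,dy={}&\langle F'(\eta_0-n_0M)\rangle_r+n(t)\langle F'M\rangle_t-\int_r^tn\,\langle(W+\lambda)MF'\rangle\,ds\\&-\tfrac12\int_r^{\tau_1}ds\,n(s)\int_r^{\min(s,t)}\gamma\langle\theta_s'F'\rangle\,d\tau.\end{aligned} \tag{12}$$

We therefore introduce

$$n_*=\frac{\langle uM\eta_0\rangle_r}{\langle uM^2\rangle_r},\qquad c(F)=-\langle F'M\rangle_r,\qquad \Lambda(F)=\langle F'\eta_0\rangle_r+n_*c(F),$$

$$k(s,F)=-\langle(W+\lambda)MF'\rangle_s-\tfrac12\int_r^s\gamma\langle\theta_s'F'\rangle\,d\tau,$$

$$k_H(s,t)=\lambda(s)\lambda(t)\int_t^s\Big[\frac d{d\tau}\frac J\lambda+J\Big]d\tau.$$

Put $k(s,t)=k(t,s)=k(s,\theta_t)$ for $s\le t$.

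**The equations.** The linearization of (4) is $R(t)\equiv\delta\langle G\rangle_t+\delta q(t)=0$. It is equivalent to $\dot R+\lambda R=0$ together with $R(r)=0$.

Now $\delta\langle u^2\rangle-\lambda\,\delta\langle G\rangle$ equals (12) for $F=\theta_t$, plus $\langle2u\,\delta\Phi''+2\lambda M\,\delta\Phi'\rangle$. Its terms local in $n(t)$ add up to $-2n\langle u^3\rangle$. Using (7), the two conditions become

$$2(\langle u^3\rangle+J)\,n(t)=\Lambda(\theta_t)+(n_0-n_*)c(\theta_t)+\int_r^{\tau_1}k(s,t)n(s)\,ds+2\int_t^{\tau_1}k_H(s,t)n(s)\,ds, \tag{13}$$

$$2\langle uM^2\rangle_r(n_0-n_*)=\int_r^{\tau_1}c(\theta_s)n(s)\,ds+2\int_r^{\tau_1}J\bar\nu\,d\tau. \tag{14}$$

For arbitrary $\nu$, the left side minus the right side equals $\dot R+\lambda R$ in (13) and $R(r)$ in (14). Also, by (12),

$$R(\tau_1)=\langle G_{\tau_1}'\eta_0\rangle_r+n_0c(G_{\tau_1})+\int_r^{\tau_1}k(s,G_{\tau_1})n(s)\,ds. \tag{15}$$

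Moving $\tau_1$ at $\gamma=\beta$ changes both $\langle\sigma\rangle$ and the subtracted term of (6) by $-\frac12\beta\chi\,\delta\tau_1$. Hence $\delta S=\delta\langle\sigma(\beta y)\rangle$ at a fixed scale just above $\tau_1$. There $\delta\langle G\rangle=0$, so that

$$-T\,\delta S=\Lambda(\theta_\sigma)+(n_0-n_*)c(\theta_\sigma)+\int_r^{\tau_1}k(s,\theta_\sigma)n(s)\,ds. \tag{16}$$

## 4 Results

### 4.1 The sign of the response

**Theorem.** *Consider a continuous solution at any $T>0$ with $m=h\ge0.96$. Then*

$$\partial_Tm=\partial_hS<0.$$

*If $m=h=0.96$, then in addition $\partial_hm>1$.*

The proof uses two lemmas, established under the same hypothesis in Appendices B and C.

**Lemma 1.** *The quantities $c(\theta_t)$, $k(s,t)$, $k(s,\theta_\sigma)$ and, for $s\ge t$, $k_H(s,t)$ are non-negative. The quantities $c(\theta_\sigma)$, $c(G_{\tau_1})$ and $k(s,G_{\tau_1})$ are positive.*

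**Lemma 2.** *For $\eta_0=\eta_r$ one has $n_*>0$, $\Lambda(\theta_t)\ge0$ and $\Lambda(\theta_\sigma)\ge0$.*

For $\eta_0=\psi$ one has simply $n_*>0$ and $\Lambda=n_*c$. Below, $\chi,q,b$ and all averages refer to $\tau=r$. We write $\ell=\chi/\dot q$, $\epsilon=\kappa\ell=h\chi/q$ and $g=1-q$. Numerical bounds are taken from Appendix A.3.

**Step 1: the response to $\psi$ and to $\eta_r$.** For either source, (13) and (14) form a linear system for $z=(n,n_0-n_*)$ with non-negative source and non-negative off-diagonal coefficients.

The negative part $z_-=\max(-z,0)$ therefore satisfies the source-free system with "$\le$" in place of "$=$". Regard $z_-$ as a perturbation with $\eta_0=0$. Its residual obeys $R(r)\le0$ and $\dot R+\lambda R\le0$, so $R(\tau_1)\le0$. By (15) and Lemma 1, this forces $z_-=0$.

The same argument shows that the homogeneous system has only the zero solution. By the Fredholm alternative, both responses exist and are unique, and they satisfy

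$$n\ge0,\qquad n_*\le n_0\le\bar\nu_0.$$

By (16), $\delta S<0$ for $\eta_0=\psi$ and $\delta S\le0$ for $\eta_0=\eta_r$.

**Step 2: the feedback.** Let $\Gamma_h,\Gamma_r\ge0$ be the values of $\Gamma$ for the two sources. Equation (9) reads

$$(1-\Gamma_r)(-\delta r)=\Gamma_h\,\delta h.$$

We show that $\Gamma_r<1$.

Setting (15) to zero gives $n_0\le\max(\eta_0/M)$. Since $\psi\le M$, this is at most $1$ for the first source and at most $h/2r$ for the second. By (14), $\int J\bar\nu\le\langle uM^2\rangle n_0$. The first term of $\Gamma_r$ is thus at most $0.348\,\epsilon\le0.072$.

For the second term, compare $\delta\chi=-\dot q\,\bar\nu_0$ with $\delta\langle u\rangle=\langle u'\eta_0\rangle-2\langle\delta\Phi'\eta_r\rangle$. By (11),

$$\dot q\,\bar\nu_0=-\langle u'\eta_0\rangle-D,\qquad D=2n_0\langle uM\eta_r\rangle+\int n(s)\langle\theta_s'\eta_r\rangle\,ds. \tag{17}$$

Lemma 2 gives $\langle\theta_s'\eta_r\rangle\ge-c(\theta_s)\langle uM\eta_r\rangle/\langle uM^2\rangle$, and (14) gives $\int cn\le2\langle uM^2\rangle n_0$. Hence $D\ge0$.

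Now use $\dot q\,b=1-\chi$ and $-\langle u'\eta_r\rangle=\frac12\langle up''/p\rangle$. By (A6), the second term of $\Gamma_r$ is at most

$$\frac{\chi(\rho-0.98)}{1-\chi}\le0.87.$$

Here we used (A3) and the fact that $\sqrt\rho\,e^{-\rho/2}(\rho-0.98)$ decreases for $\rho\ge4.2$.

So $\Gamma_r<0.95$. A perturbation with $\delta h>0$ therefore has $\delta r\le0$, and (8) is a non-negative combination of the two sources. Step 1 gives $\partial_hS<0$.

**Step 3: the case $m=h=0.96$.** We have

$$\operatorname{erf}\sqrt{\rho/2}-m=\langle(1-M)\psi\rangle\le\kappa\langle Gy\rangle\le\epsilon g\le0.0018.$$

This gives $\rho\le4.3$. Since $\chi\ge2p(r,0)M(r,h/2)$, it follows that $\chi\ge0.2$ and $\chi(\rho-1.09)\ge0.644$.

Because $y/\psi$ increases, (M2) of Appendix A gives $\langle\theta_s'\eta_r\rangle\le0$. Therefore

$$D\le2\bar\nu_0\langle uM\eta_r\rangle=\tfrac12\bar\nu_0\langle Gp''/p\rangle\le0.015\,\dot q\,\bar\nu_0.$$

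Also $-r\langle u'\psi\rangle=\langle u(h-y\psi)\rangle\ge0.989\,h\chi$. Keeping only the second term of $\Gamma$, equation (17) now gives $\Gamma_r\ge0.79$ and $\Gamma_h\ge0.46$.

Since $\langle\theta_s'\psi\rangle=0$, the overlap changes by

$$\delta m=\chi\,\delta h-\delta r\,\frac{\langle u(h-y\psi)\rangle}{2r}-n_0\langle uM\psi\rangle,\qquad \langle uM\psi\rangle\le\chi\epsilon.$$

For the first source, $n_0\le1$ gives $\delta m\ge0.15$. For the second, $n_0\le\bar\nu_0\le\chi(\rho-0.98)/2q\le0.35$ gives $\delta m\ge0.41$. Altogether

$$\partial_hm\ge0.15+\frac{0.41\times0.46}{0.21}>1.$$

This completes the proof. ∎

### 4.2 The retrieval boundary

At $T_{\rm AT}$ the boundary is still given by the RS solution, with $m\simeq0.967$. (The RS value at $T=0$ is $0.9674$ [4]. The thermal corrections $r\to r+\pi^2T^2/12$ and $q=1-T\chi$ shift it by about $10^{-3}$.)

Follow the boundary to lower temperatures. On it $\partial_hm=1$, so by the second part of the theorem the overlap can never reach $0.96$. The first part therefore applies along the entire RSB portion of the boundary.

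At a boundary point, $m(h,\alpha,T)-h$ has a local maximum in $h$ of height zero. By the theorem, that height strictly decreases with $T$. Cooling thus moves the point into the retrieval phase, and heating moves it out. We conclude:

**Corollary.** *The capacity $\alpha_c(T)$ is strictly decreasing on $0<T<T_{\rm AT}$. In particular, $\alpha_c(0^+)>\alpha_c(T_{\rm AT})$. Moreover, every stable RSB retrieval state with $m\ge0.96$ satisfies*

$$\frac{dm}{dT}=\frac{\partial_Tm}{1-\partial_hm}<0.$$

Above $T_{\rm AT}$ the RS boundary is known to be decreasing [2,3]. The retrieval boundary therefore has no reentrant part, as conjectured in [4]. It has no vertical part either, and the PaT value $\alpha_c(T_{\rm AT})$ is a strict lower bound on the zero-temperature capacity.

## 5 Relation with the SK Model

For the SK model, Crisanti, Rizzo and Temesvári [10] found from series expansions that the PaT hypothesis does not hold exactly. Our argument fixes the sign of the violation in strong fields.

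In that model $\tau=q$, and the terms $J$, $k_H$ and $\delta r$ are absent. Only the source $\psi$ occurs, and Lemma 1 needs only $\gamma(r^+)\ge\kappa$. The last estimate of Appendix A.3 becomes $\gamma(r^+)\ge(1-\chi^2/q_0)/4\chi$, where $q_0$ is the smallest overlap and $\chi=\langle u\rangle_r$. Hence, below the AT line,

$$\partial_Tm<0\qquad\text{whenever}\qquad 4h\chi+\chi^2\le q_0 .$$

For the SK model in a field, the continuous form of the solution is a theorem of Lopatto [11].

## 6 Summary and Discussion

In the continuous Parisi solution of the standard Hopfield model, thermal noise strictly lowers the storage capacity throughout the RSB region. This proves the absence of reentrance that was conjectured in [4] and observed within error bars in [7]. It also excludes the exactly vertical boundary of the PaT picture.

Two limitations should be stated. First, we have not proved that the Hopfield order parameter is continuous or differentiable in the parameters. The result is a statement about the infinite Parisi scheme in its usual form.

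Second, the low-activity models of [4] are not covered, and some restriction on their threshold $\vartheta$ is necessary. At $\alpha=0$, activity $0.1$ and $\vartheta=-1/2$, the overlap solves

$$m=f(3m+\tfrac12)-f(\tfrac12-m/3),\qquad f(z)=(1+e^{-10\beta z/3})^{-1}.$$

There is no solution with $m>0$ at $T=0$. There is one at $\beta=0.9$, where the right side has slope $1.49$ at $m=0$. Whether reentrance is absent at the optimal threshold remains open.

## Appendix A: Shape of the Solution

### A.1 Two elementary principles

"Decreasing" and "increasing" are meant weakly and refer to $y>0$.

**(M1)** Let an even function evolve, forwards or backwards in $\tau$, at the rate $\frac12F''+a_1F'+a_2F+a_3$. If the initial data and $a_3$ are non-negative, so is $F$. If in addition these two and $a_2$ are all decreasing, or all increasing, so is $F$. This follows from the Feynman–Kac formula, because coupled one-dimensional diffusion paths do not cross.

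If $a_2=a_3=0$, then $F-{\rm const}$ gains no sign changes [12]. Whatever its sign, $F$ then remains decreasing, or first decreasing and then increasing, if it starts so. The ratio of two solutions of one homogeneous linear equation evolves in this way.

**(M2)** Suppose $F_1$ has zero mean under a positive measure and changes sign once, from $+$ to $-$. Then $\int F_1F_2\ge0$ for every decreasing $F_2$.

Let $\mathcal C$ be the class of functions that decrease while positive and never return to positive values. Two members of $\mathcal C$ with zero mean also satisfy $\int F_1F_2\ge0$. Indeed, if $F_1$ has the earlier zero $y_1$, then $F_2-F_2(y_1)$ has the sign of $F_1$.

### A.2 The local magnetization

The following properties are close to the shape inequalities of Lopatto [13], who also studies the ratio $pe^{-\gamma\Phi}$ that underlies A.4.

Put $Q=V/2-\gamma u$, $K=Q/u$ and $\mathcal L=\partial_\tau+\frac12\partial_y^2+(\gamma M+u/M)\partial_y$. From (3),

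$$\mathcal LV=-3\gamma uV,\qquad \mathcal LQ=-\gamma uQ-\dot\gamma u,\qquad \mathcal LK+\frac{u'}uK'=VK-\dot\gamma.$$

At $\tau_1$ we have $V=2\beta u$ and $K=\beta-\gamma\ge0$. By (M1), $V\ge0$, so $u$ decreases. Then $V$ and $Q\ge0$ decrease, and $K\ge0$ increases.

Next, $du/dM=-2(\gamma+K)M$ and $d(u^2)/dM=-2VM$. Integrating up to $M=1$ shows that $u/G$ and $u^2/G$ are averages of $\gamma+K$ and of $V$ over $[M,1]$. So $u/G$ increases and $u^2/G$ decreases. With $\mu=u(\tau,0)$,

$$\gamma\le\mu,\quad \mu G\le u\le\mu\sqrt G,\quad V\ge\mu u,\quad u+\gamma M^2\le\mu,\quad -G'/G\ge2\mu M. \tag{A1}$$

In particular $M\ge\tanh\mu y$. Also $\dot\mu=\mu\,Q(\tau,0)\ge0$.

Finally, $z=-u'/u$ increases. Thus $M/u\le(e^{zy}-1)/z$, which implies $u/M\ge1/y-z$. This says that $uy/M$ decreases.

### A.3 Bounds at $\tau=r$

Let $m=h\ge0.96$. From $m\le\operatorname{erf}\sqrt{\rho/2}$,

$$\rho\ge4.217,\qquad 2hp(r,0)=\sqrt{2\rho/\pi}\,e^{-\rho/2}\le0.199. \tag{A2}$$

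Since $\langle u^2\rangle\le\mu\langle u\rangle$, we have $\mu\ge1/\ell$. Hence $M\ge\tanh(y/\ell)$, and $G\cosh^2(y/\ell)$ decreases. Moreover $p/\cosh\kappa y$ decreases, and $p\ge p(r,0)$ on $[0,h/2]$. It follows that

$$\chi\le2p(r,0)\,C(\epsilon),\qquad C(\epsilon)=\int_0^\infty\frac{\cosh\epsilon z}{\cosh^2z}\,dz=\frac{\pi\epsilon/2}{\sin(\pi\epsilon/2)}. \tag{A3}$$

As $q\ge m^2$ and $\chi<1$, we have $\epsilon\le1.05$ and $\epsilon\le0.216\,C(\epsilon)$. Iteration gives $\epsilon\le0.221$ and $C\le1.021$. Then $g\le\chi/\mu\le\chi\ell\le0.012$, and so

$$h\chi\le0.2032,\quad \chi\le0.212,\quad q\ge0.988,\quad \epsilon\le0.206,\quad \ell\le0.049. \tag{A4}$$

Let $f\ge0$ be a decreasing function of $M$. The same bounds on $p$, together with $M(h/2)\ge\tanh10$, give

$$0.979\int_0^1f\,dM\le\frac{\langle uf\rangle}\chi\le1.022\int_0^1f\,dM.$$

Take $f=G$ and $f=\sqrt G$, and define $L^2=g/\dot q$. Using (A1) and $g\dot q\ge\langle u\sqrt G\rangle^2$, we find

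$$\langle uM^2\rangle\le0.348\chi,\quad 1.245\le\mu\ell\le1.533,\quad 0.768\le L/\ell\le0.897,\quad g\le0.0084. \tag{A5}$$

For $f=u$ or $f=G$, the same comparison gives $\langle fy^2\rangle/\langle f\rangle\le\ell^2\,d^2C/d\epsilon^2\le\ell^2$. Since $rp''/p=\rho-1-(2hy\psi-y^2)/r$, it follows that

$$\rho-1.09\le\frac{r\langle fp''/p\rangle}{\langle f\rangle}\le\rho-0.98. \tag{A6}$$

We also need a bound on $\gamma$. By (A1), $\langle u'^2\rangle\ge\mu\langle u|u'|M\rangle$. Integrating by parts, with $p'/p\ge-y/r$ and $uy\le1$,

$$2\langle u|u'|M\rangle=\langle u^3\rangle+\langle u^2Mp'/p\rangle\ge\langle u^3\rangle-\chi/r.$$

Furthermore $\langle u^3\rangle\ge\dot q^2/\chi$ and $J=\dot q^2/(1-\chi)$. Hence (5) gives

$$\gamma(r^+)\ge\tfrac14\mu(1-\chi)(1-\chi\ell/q)\ge0.24/\ell>\kappa.$$

### A.4 The field distribution

At $\tau=r$, the logarithmic derivative of $u/\psi'$ is $-2(\gamma+K)M+2\kappa\psi<0$. So $M/\psi$ decreases strictly, to the limit $1$.

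The function $B=\gamma M-p'/p$ obeys $\dot B=\frac12B''-BB'+\gammȧM$, where the last coefficient is $\dot\gamma\ge0$. For $\tilde B=B/y$ this reads

$$\partial_\tau\tilde B=\tfrac12\tilde B''+(1/y-y\tilde B)\tilde B'-\tilde B^2+\dot\gamma M/y.$$

At $r^+$, the function $\tilde B=(M/y)(\gamma-\kappa\psi/M)+1/r$ is positive and decreasing. Both properties persist by the maximum principle, since $\tilde B'$ obeys a linear equation with source $\dot\gamma(M/y)'\le0$. Comparison with the supersolution $\gamma+y/r$ gives

$$0\le B\le\gamma+y/r. \tag{A7}$$

It follows that $W-\gamma u=2Q+\tilde B\,uy/M$ is non-negative and decreasing.

Let $P=\int_0^yp$, which also solves (10). From $p'/p\le\gamma M$ we get $p/P\le\gamma M+1/y$.

The ratio $\hat P'/p$ starts as $w=(h-y\psi)/r$, so it is decreasing at all scales by (M1). Its running average $\hat P/P$ is then decreasing too.

Finally, a solution of (10) divided by $Mp$ evolves as in (M1), with $a_2=-(W-\gamma u)$ increasing. Hence $\hat\eta/M$ and $P/(Mp)$ are increasing at all scales.

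## Appendix B: Proof of Lemma 1

Throughout, $\theta$ stands for $\theta_t$ or $\theta_\sigma$, with $t=\tau_1$ in the second case. The letter $F$ stands for $\theta$ or $G_{\tau_1}$, and $s\le t$.

**(i) Test functions.** The function $-G_t'e^{\gamma\Phi}/M$ evolves backwards as in (M1), with $a_2=-\dot\gamma\Phi$. At scale $t$ it equals $2ue^{\gamma\Phi}$, which is decreasing. So it is positive and decreasing at all scales, and so is $-G_t'/\hat\eta$.

The ratio $\theta'/G_t'$ starts as $V-\lambda$ or $(\lambda_\sigma-y/M)/2$, so it is decreasing as well. Therefore $-\theta'/\hat\eta\in\mathcal C$, with zero mean under the weight $\hat\eta^2p$. By (M2), for every decreasing $Z\ge0$,

$$\langle F'MZ\rangle\le0,\qquad \langle\theta_s'F'\rangle\ge0,\qquad \langle G_s'F'\rangle\ge0. \tag{B1}$$

Taking $Z=1$ gives the claims about $c$. Strictness for $\theta_\sigma$ follows because $M/\psi$ is strictly decreasing.

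**(ii) Covariances at $\tau=r$.** We claim that ${\rm Cov}_r(\theta_s,F)\ge0$ and ${\rm Cov}_r(G_s,F)\ge0$.

With $Y=\kappa y$, one has $-rw'\cosh Y=\psi\,(\cosh Y+Y/\sinh Y)$, and the bracket is increasing. Both $M/\psi$ and $e^{-\gamma\Phi}\cosh Y$ decrease. By (i), $G_t'/w'$ is therefore decreasing, and $\theta'/w'\in\mathcal C$. The latter has zero mean under the weight $-w'\hat P$.

Let $I=\int_0^y(\theta-\langle\theta\rangle)p$. For any constant $a\ge0$, the function $\theta-aw$ first decreases and then increases. Thus $I-a\hat P$, which vanishes at $0$ and at $\infty$, changes sign at most once, from $+$ to $-$. So $I/\hat P\in\mathcal C$. Its mean under $-w'\hat P$ is proportional to $\int w\theta p=-\int\theta'\hat P=0$.

For any $F_1$,

$${\rm Cov}_r(F_1,\theta)=2\int_0^\infty\frac{F_1'}{w'}\,\frac I{\hat P}\,(-w'\hat P)\,dy.$$

The claim follows from (M2). For two functions $G_s$ and $G_{\tau_1}$ it holds because both decrease.

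**(iii) The kernel $k$.** Let $\bar\lambda=\langle u^2\rangle/\langle G\rangle$. This is the average of $V$ with weight $uMP$, whereas $\lambda$ is its average with weight $uM\hat P$. Since $V$ and $\hat P/P$ both decrease, $\bar\lambda\le\lambda$.

Put $\bar\theta_s=\theta_s+(\lambda-\bar\lambda)(s)\,G_s$, which has zero mean. At scale $s$ it equals $\bar\theta=u^2-\bar\lambda G\in\mathcal C$. Define there

$$\Theta=\int_0^y\bar\theta p\ge0,\qquad X=\frac\Theta{Mp}.$$

By (B1) and (ii),

$$\int_r^s\gamma\langle\theta_s'F'\rangle\,d\tau\le\gamma(s)\int_r^s\langle\bar\theta_s'F'\rangle\,d\tau\le\gamma(s)\,{\rm Cov}_s(\bar\theta,F)=-\gamma\langle F'MX\rangle_s.$$

Hence

$$k(s,F)\ge-\langle F'MZ\rangle_s,\qquad Z=(W-\gamma u)+\lambda+\tfrac\gamma2(2u-X).$$

By (B1), it remains to show that $2u-X$ decreases to zero.

Set $v=(Mp)'/p=u+\gamma M^2-BM$. Then $v\le\mu$ by (A1), and $v\le Mp/P$ because $Mp/P$ decreases. Since $MX'=\bar\theta-Xv$, the required inequality is

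$$Xv+\bar\lambda G-u^2\le2VM^2. \tag{B2}$$

There are two bounds on $Xv$. First, $Xv\le\Theta/P\le\bar\theta(0)=\mu^2-\bar\lambda$. Second, $Gp$ decays at a rate of at least $\mu M$, by (A1) and (A7). So

$$\Theta\le\bar\lambda\int_y^\infty Gp\le\frac{\bar\lambda Gp}{\mu M}.$$

This gives $X\to0$ and $Xv\le\bar\lambda G/M^2$.

Choose units in which $\mu=1$, so that $V\ge u\ge G$.

- If $M^2\le\bar\lambda$, the first bound makes the left side of (B2) at most $M^2(1+G-\bar\lambda)\le2GM^2$.
- If $M^2\ge\bar\lambda$, the second bound makes it at most $G(\bar\lambda+M^2)\le2GM^2$.

This proves (B2). Since $Z\ge\lambda>0$, it also follows that $k(s,G_{\tau_1})>0$.

**(iv) The kernel $k_H$.** Put $E=\int u^2\hat P'\,dy>0$. Then $\lambda=E/\int G\hat P'$, and the $\tau$-derivative of the denominator is $-E$. Using $\dot J/J=3\gamma/b$,

$$\frac d{d\tau}\frac J\lambda+J=\frac J\lambda\Big(\frac{3\gamma}b-\frac{\dot E}E\Big),\qquad \dot E=\int(u'^2-2\gamma u^3)\hat P'\,dy.$$

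The function

$$u'^2-2\gamma u^3-2\gamma u^2/b=u^2\big[4(\gamma+K)^2M^2-2\gamma u-2\gamma/b\big]$$

has zero $p$-mean by (5), and it changes sign once, from $-$ to $+$. As $\hat P'/p$ decreases, (M2) gives $\dot E/E\le2\gamma/b$. Hence $k_H\ge0$. ∎

## Appendix C: Proof of Lemma 2

For $\eta_0=\eta_r$ we have $2r(\eta_0-n_*M)=h\psi-y-aM$, where by (A5) and (A6)

$$a=2rn_*=\frac{r\langle Gp''/p\rangle}{2\langle uM^2\rangle}\ge\frac{3.127\,g}{0.696\,\chi}\ge3.45L.$$

Since $\langle\theta'\psi\rangle_r=0$ and $c(\theta)\ge0$, it suffices to prove $\langle\theta'(y+aM)\rangle_r\le0$ for $a=3.45L$.

Let $F\hat P$ be the solution of (10) with $F(r,y)=\kappa(y+aM)/\psi$. The claim is equivalent to $\int\theta'\hat PF\,dy\le0$ at the scale $t$ where $\theta$ is prescribed.

We have $F(t,y)=\mathbb E\,F(r,Z)$, where $Z$ is a diffusion started at $y$ and run for a time $t-r$, with drift $\hat P'/\hat P-\gamma M$. By A.4 this drift lies between $-\gamma-y/r$ and $1/y$. In particular,

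$$\mathbb EZ^2\le y^2+3(t-r).$$

Since $\dot q$ increases, $1/\bar\lambda(t)=(1-q(t))/\dot q(t)\le L^2-(t-r)$. By (A4) and (A5), $\kappa L\le0.185$ and $\mu(t)\ge6.04\,\kappa$.

**(i) $F$ first decreases and then increases.** The derivative of $(1+au)\cosh^2\kappa y$ has the sign of

$$2\kappa-a\,\frac M\psi\Big[2Q+2u\Big(\gamma-\frac{\kappa\psi}M\Big)\Big],$$

which is increasing. For every constant $A$, the function $y+aM-A\psi$ therefore has at most the sign pattern $+,-,+$. This proves the claim at $\tau=r$, and (M1) preserves it.

**(ii) The zero $y_1$ of $\theta'$ satisfies $y_1\le2/\sqrt{\bar\lambda(t)}$.** We have $M''+VM=0$, with $M'>0$ and $V$ decreasing. Sturm comparison gives $V(y)\le(\pi/2y)^2$. This settles the case $\theta_t$, where $V(y_1)=\lambda\ge\bar\lambda$.

For $\theta_\sigma$, the ratio $\hat P/\sinh\beta y$ decreases, because $p'/p\le\beta M$ and $\hat P/P$ decreases. Therefore

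$$y_1\le\lambda_\sigma\le\frac{\int yu\sinh\beta y\,dy}{\int uM\sinh\beta y\,dy}=\frac2\beta.$$

Finally, $\beta^2=\mu^2\ge\bar\lambda$ at $\tau_1$.

**(iii) $F(t,y_1)\ge2.66$.** For $Z$ started at $y_1$, step (ii) gives $\mathbb EZ^2\le4L^2$. Since $\mu(r)\ge1/L$,

$$F(r,y)\ge1+a\,\frac{\tanh(y/L)}y.$$

The right side is convex and decreasing in $y^2$. Jensen's inequality gives $F(t,y_1)\ge1+\frac12(3.45)\tanh2\ge2.66$.

**(iv) $F(t,y)\le2.35+\kappa(y-y_2)$ for $y\ge y_2=1.2/\kappa$.** Put $Y=\kappa y$. As $\kappa a\le0.64$ and $a\mu(r)\le4.75$,

$$F(r,y)\le Y\coth Y+0.64\min(\coth Y,9),$$

$$\min(\coth Y,9)\le1+2e^{-2Y}+2e^{-4Y}+10e^{-6Y}.$$

The function $Y\coth Y$ is concave in $Y^2$, and its slope in $Y$ is at most $1$. It contributes at most $1.47+\kappa(y-y_2)$.

For the other term, note that

$$\kappa\int_r^t\gamma\le\kappa(b(r)-\alpha)=h\chi(1-\chi)/q\le0.165,\qquad L^2/r\le0.0082.$$

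So $\kappa Z$ dominates a Gaussian variable with mean at least $1.02$ and variance at most $0.0343$. The three exponentials then have expectations of at most $0.140$, $0.023$ and $0.0041$. This term contributes at most $0.88$.

**(v) Under the weight $\theta'\hat P$ on $y>y_2$, the mean of $\kappa(y-y_2)$ is below $0.28$.** On this range, $G$ decays at a rate of at least $2\mu M(y_2)$, and $\hat P$ grows at a rate of at most $\mu+1/y_2$. The difference exceeds $5.2\kappa$. Under the weight $-G'\hat P$, the variable $\kappa(y-y_2)$ is therefore dominated by an exponential variable of rate $5.2$.

The remaining factor $-\theta'/G'$ is positive and increasing. Relative to its value at $y_2$, it is at most $1.07$ for $\theta_t$, because $V(y_2)\le0.06\lambda$. For $\theta_\sigma$ it is at most $1+1.16\,\kappa(y-y_2)$, because $\kappa\lambda_\sigma\le0.332$. In both cases the mean is at most

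$$\frac1{5.2}+\frac{2.32}{5.2^2}<0.28.$$

**Conclusion.** We have $y_1\le2L<y_2$ and $F(t,y_2)<F(t,y_1)$. By (i), the product $\theta'\,[F-F(t,y_1)]$ is non-positive on $[0,y_2]$. Since $\int\theta'\hat P=0$, steps (iii)–(v) give

$$\int_0^\infty\theta'\hat PF\,dy\le\int_{y_2}^\infty\theta'\hat P\,\big[\kappa(y-y_2)-0.31\big]\,dy<0.\qquad∎$$
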